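\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Equilibria of a non-local equation]{Equilibria of a non-local mutation--selection equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
\partial_t u(t,x)=\int_\Om m(x,y)[u(t,y)-u(t,x)]\,dy+\Big[a(x)-\int_\Om k(y)u(t,y)\,dy\Big]u(t,x)
\]
on a bounded set of traits $\Om$, with a symmetric mutation kernel $m$. Bonnefon, Coville and Legendre proved that it has a stationary measure, characterised when this measure has a density, and showed that a bounded stationary density attracts all positive solutions in $L^2(\Om)$. We give a short self-contained proof of these results. Existence follows from one application of the Hahn--Banach theorem. Uniqueness and convergence follow from one quadratic identity and an explicit formula for the solution. No compact operator, spectral theorem or uniform estimate on the non-linear flow is needed, and convergence holds whenever the stationary density is square integrable.
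\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with a classical model for an asexual population whose members differ by a trait $x$, ranging over a bounded open set $\Om\subset\R^N$. Individuals grow at rate $a$, mutate according to a kernel $m$, and all suffer the same competition, to which those of trait $y$ contribute with weight $k(y)$. Their density $u$ solves
\begin{align}
&\partial_tu=\M[u]+\Big[a(x)-\int_\Om k(y)u(t,y)\,dy\Big]u\quad\text{in }\R_+\times\Om,\label{eq}\\
&u(0,\cdot)=u_0\quad\text{in }\Om,\label{ic}
\end{align}
where $\M[v](x):=\int_\Om m(x,y)[v(y)-v(x)]\,dy$.

Because $\M$ does not regularise, the equilibria of such models may be measures without a density \cite{BB,Cov13}. Bonnefon, Coville and Legendre \cite{BCL} proved two theorems on \eqref{eq}. The first gives a stationary measure and a criterion for it to be regular and unique. It is deduced from the spectral theory of \cite{Cov10,Cov13}, which distinguishes several cases and applies the Krein--Rutman theorem and the Fredholm alternative to an auxiliary compact operator. Griette \cite[Theorem 3.1]{Gri} obtains uniqueness statements by the same route. The second theorem is the global stability of a bounded equilibrium. Its proof combines non-linear relative entropies, uniform $L^1$ and $L^2$ bounds, an orthogonal decomposition of the solution and a weak compactness argument.

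Another established approach to stability compares the solution with that of the linear equation; see \cite{Bur,CCDR,AGK,CG}, and \cite{CovG} for a recent survey of methods in an abstract framework. The work then lies in the linear problem. It is treated in \cite{CCDR,AGK} by proving a spectral gap, and in \cite{CG} through the explicit eigenvectors that exist when $m(x,y)$ does not depend on $y$.

Our purpose is to prove both theorems of \cite{BCL}, including the spectral result on which the first one rests, without any of this machinery. We keep the reduction to the linear equation. Beyond basic measure theory and linear differential equations, we use only the Hahn--Banach and Riesz representation theorems.

\subsection{Main results}
We assume that
\begin{gather}
a\in C(\Ob),\quad a>0,\qquad k\text{ is Borel and }0<c_0\le k\le C_0\ \text{ on }\Ob,\label{h1}\\
\begin{gathered}
m\text{ is non-negative, symmetric and bounded,}\\
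m(x,\cdot)\text{ is measurable for all }x,\quad m(\cdot,y)\text{ is uniformly continuous for a.e. }y,
\end{gathered}\label{h2}
\end{gather}
and that $m$ is irreducible: for every measurable $E\subset\Om$,
\begin{equation}\label{h3}
m=0\text{ a.e. on }E\times(\Om\setminus E)\quad\Longrightarrow\quad |E|=0\ \text{ or }\ |\Om\setminus E|=0 .
\end{equation}
Boundedness and irreducibility are not among the displayed hypotheses of \cite{BCL}, but stronger conditions are used there. The stability proof takes $m$ positive and bounded from above and below. The existence proof relies on \cite{Cov13}, where $\Om$ is connected and $m$ is continuous on $\R^N\times\R^N$ and positive near the diagonal. Section \ref{s:ex} shows that neither of our two conditions can simply be dropped.

A \emph{strong solution} is a function $g\in L^1(\Om)$, $g\ge0$, $g\not\equiv0$, such that
\[
\M[g]+\Big[a-\int_\Om kg\Big]g=0\quad\text{a.e. in }\Om .
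\]
A \emph{stationary measure} is a non-zero positive Radon measure $\mu$ on $\Ob$ such that
\begin{equation}\label{weak}
\int_{\Ob}(\M[\varphi]+a\varphi)\,d\mu=\int_{\Ob}\varphi\,d\mu\int_{\Ob}k\,d\mu\qquad\text{for all }\varphi\in C(\Ob).
\end{equation}
It is \emph{regular} if $\mu=g\,dx$ with $g\in L^1(\Om)$, and \emph{singular} otherwise. As in \cite[Theorem 2.1]{BCL}, the singular part may charge $\partial\Om$; if $k$ is given only in $\Om$, we extend it by $c_0$. Finally,
\[
\lambda_p:=\sup\{\lambda\in\R\mid \exists\varphi\in C(\Ob),\ \varphi>0,\ \M[\varphi]+(a+\lambda)\varphi\le0\},
\]
and a \emph{principal eigenfunction} is a non-negative, non-zero solution of $\M[\varphi]+(a+\lambda_p)\varphi=0$.

\begin{theorem}\label{thm1}
Under \eqref{h1}--\eqref{h3}, there is a stationary measure $\mu$ with the following properties.
\begin{itemize}
\item If there is a principal eigenfunction $\varphi_p\in L^1(\Om)$, then $\mu=\bar u\,dx$, where
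\[
\bar u=\frac{-\lambda_p}{\int_\Om k\varphi_p}\,\varphi_p
\]
is the only strong solution. In particular, $\bar u$ is bounded if $\varphi_p$ is.
\item If there is none, then $\mu$ is singular.
\end{itemize}
If moreover $\int_\Om m(x,y)\,dy>0$ for all $x\in\Ob$, then every stationary measure has these properties.
\end{theorem}

\begin{theorem}\label{thm2}
Under \eqref{h1}--\eqref{h3}, suppose that there is a strong solution $\bar u\in L^2(\Om)$. Let $u_0\in L^2(\Om)$, $u_0\ge0$, $u_0\not\equiv0$, and let $u\in C([0,\infty);L^2(\Om))\cap C^1((0,\infty);L^2(\Om))$ solve \eqref{eq}--\eqref{ic}. Then
\[
\lim_{t\to\infty}\|u(t,\cdot)-\bar u\|_{L^2(\Om)}=0 .
\]
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{BCL}. In the latter, $\bar u$ and $u_0$ are assumed to be bounded.

\subsection{Examples}\label{s:ex}
The following examples explain the setting and are not used in the proofs. We take $\Om=(0,1)$ and $k\equiv1$.

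\subsubsection{The conditions on the kernel}
Let $a\equiv1$. If $m\equiv0$, then $1$ and $x+\frac12$ are both strong solutions, so uniqueness and global stability fail. The same happens for the positive unbounded kernel
\[
m(x,y)=\big[\max(x,y)\,(1-\min(x,y))\big]^{-3},
\]
which meets all our other requirements. Indeed,
\[
\int_0^xm(x,y)(x-y)\,dy=\frac1{2x(1-x)}=\int_x^1m(x,y)(y-x)\,dy,
\]
so that $\M$ annihilates affine functions.

\subsubsection{A growth rate that is maximal on the boundary}
Let $a(x)=2-x^{1/4}$ and $m\equiv\rho>0$. Suppose that a positive measure on the open interval, of finite mass $s>0$, satisfies \eqref{weak} for all $\varphi\in C_c(\Om)$. Then $\rho s\,dx=(s-2+\rho+x^{1/4})\,d\mu$. This forces $s-2+\rho\ge0$, hence $s\le\rho s\int_0^1x^{-1/4}dx=\frac43\rho s$. For $\rho<\frac34$ one must therefore allow mass on $\partial\Om$. For $\rho=\frac34$, the strong solution is $\frac{15}{16}x^{-1/4}$. It is unbounded, but Theorem \ref{thm2} applies to it.

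\subsection{Outline}
Section \ref{s:spec} constructs an eigenmeasure for $\lambda_p$, and Section \ref{s:ineq} establishes the only inequality that we need. Both theorems are proved in Section \ref{s:proofs}. The individual devices are classical, and we credit each where it is used. Our contribution is to show that they suffice.

\section{Spectral properties of the operator $\M+a$}\label{s:spec}

We extend $m(\cdot,y)$ to $\Ob$ by continuity and set
\[
Kf(x):=\int_\Om m(x,y)f(y)\,dy,\qquad V:=a-K1,\qquad L:=\M+a=K+V .
\]
By dominated convergence, $K$ is a bounded map from $L^1(\Om)$ to $C(\Ob)$. So $V$ is continuous, and $L$ is bounded on $C(\Ob)$ and on every $L^q(\Om)$. It is self-adjoint on $L^2(\Om)$.

A non-zero positive Radon measure $\mu$ on $\Ob$ is an \emph{eigenmeasure for $s\in\R$} if
\[
\int_{\Ob}(s-L)\varphi\,d\mu=0\qquad\text{for all }\varphi\in C(\Ob).
\]
Thus $\mu$ is stationary exactly when it is an eigenmeasure for $s=\int k\,d\mu$. Put $K\mu(y):=\int_{\Ob}m(x,y)\,d\mu(x)$; by symmetry, $K(g\,dx)=Kg$. By Fubini's theorem, the definition says that $(K\mu)\,dx=(s-V)\mu$. In terms of the Lebesgue decomposition $\mu=g\,dx+\nu$, this is equivalent to
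\begin{equation}\label{split}
Lg+K\nu=sg\ \text{ a.e. in }\Om\qquad\text{and}\qquad(s-V)\,\nu=0 .
\end{equation}
In particular, $g\,dx$ is a stationary measure if and only if $g$ is a strong solution.

\begin{proposition}\label{p:mu}
The number $r:=-\lambda_p$ is positive and finite, and there is an eigenmeasure $\mu_p$ for $r$.
\end{proposition}

\begin{proof}
Let $P\subset C(\Ob)$ be the open convex cone of functions that are positive on $\Ob$. By definition,
\[
r=\inf S,\qquad S:=\{s\in\R\mid (s-L)\psi\ge0\text{ for some }\psi\in P\}.
\]
The choice $\psi=1$ gives $r\le\max a$. Since $\M[\psi]\ge0$ at a minimum point of $\psi$, we also have $r\ge\min a>0$.

We show that the range of $r-L$ on $C(\Ob)$ does not meet $P$. Suppose that $(r-L)f\in P$ for some $f\in C(\Ob)$. Then $(s-L)f\in P$ for all $s$ in an open interval $I$ containing $r$. Pick $s\in I\cap S$ and a corresponding $\psi$, and let $\tau:=\min f/\psi$ be attained at $x_0\in\Ob$. The function $h:=f-\tau\psi$ is non-negative and vanishes at $x_0$, so
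\[
0\ge-Kh(x_0)=(s-L)h(x_0)=(s-L)f(x_0)-\tau\,(s-L)\psi(x_0).
\]
Since $(s-L)f>0$ and $(s-L)\psi\ge0$, this forces $\tau>0$. Hence $f\in P$ and $I\subset S$, which contradicts $r=\inf S$.

By the Hahn--Banach theorem, a linear subspace that misses a non-empty open convex set lies in a closed hyperplane that misses it too. So some linear form on $C(\Ob)$ vanishes on the range of $r-L$ and is positive on $P$. By the Riesz theorem, this form is a non-zero positive Radon measure $\mu_p$.
\end{proof}

\begin{remark}
The eigenmeasure was obtained in \cite{Cov13}. The proof above adapts the separation argument behind M.~G.~Krein's theorem on adjoints of operators that preserve a cone with interior points \cite{KR}. The comparison of $f$ with $\psi$ is the usual proof of the maximum principle.
\end{remark}

\section{An a priori inequality}\label{s:ineq}

\begin{proposition}\label{p:gs}
Let $s\in\R$ and $g\in L^1(\Om)$ satisfy $g\ge0$, $g\not\equiv0$ and $Lg\le sg$ a.e. Then $g>0$ a.e., $V\le s$ on $\Ob$, and
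\begin{equation}\label{gs}
0\le\int_\Om f\,(s-L)f\,dx\le+\infty\qquad\text{for all }f\in L^1(\Om).
\end{equation}
The integral vanishes only if $f$ is a constant multiple of $g$.
\end{proposition}

\begin{proof}
We have $0\le Kg\le(s-V)g$. So $Kg=0$ a.e. on $E:=\{g=0\}$, that is, $m=0$ a.e. on $E\times(\Om\setminus E)$. By \eqref{h3}, $g>0$ a.e. It follows that $V\le s$ a.e., and on $\Ob$ by continuity.

Set $q:=f/g$. Expanding the square and using the symmetry of $m$, we get
\begin{equation}\label{id}
\frac12\iint_{\Om\times\Om}m(x,y)g(x)g(y)\,[q(x)-q(y)]^2\,dxdy
=\int_\Om\frac{Kg}{g}f^2-\int_\Om fKf\le\int_\Om f\,(s-L)f .
\end{equation}
This is valid with values in $(-\infty,+\infty]$, because the cross term $m(x,y)f(x)f(y)$ is integrable and all the other terms are non-negative. Inequality \eqref{gs} follows. If its integral vanishes, then for every $c\in\R$ we have $m=0$ a.e. on $\{q>c\}\times\{q\le c\}$. By \eqref{h3}, one of these two sets is null for each $c$, so $q$ is constant a.e.
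\end{proof}

\begin{remark}
The equality in \eqref{id} is the ground state representation; see \cite[Section 10]{FLW} for non-local forms. For bounded functions, it also appears in \cite{BCL} as the dissipation of the quadratic entropy. Allowing the value $+\infty$ lets us apply it to functions that are merely integrable, so that it also yields the uniqueness in Theorem \ref{thm1}.
\end{remark}

\section{Proofs}\label{s:proofs}

\subsection{Stationary states}
We prove Theorem \ref{thm1}. Recall that $r=-\lambda_p>0$. If there is a principal eigenfunction $\varphi_p\in L^1(\Om)$, then $\bar u:=r\varphi_p/\int k\varphi_p$ satisfies $L\bar u=r\bar u$ and $\int k\bar u=r$. It is thus a strong solution, and we take $\mu:=\bar u\,dx$.

If there is none, we take $\mu:=r\mu_p/\int k\,d\mu_p$, which is stationary for the same reason. It is singular, since by \eqref{split} a density of $\mu$ would be a principal eigenfunction in $L^1(\Om)$. The next claim completes the proof of the two alternatives.

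\begin{claim}\label{c:uniq}
There is at most one strong solution.
\end{claim}

\begin{proof}
Let $f,g$ be strong solutions, labelled so that $s:=\int kg\le s':=\int kf$. Then $Lg=sg$ and
\[
f\,(s-L)f=(s-s')f^2\le0 .
\]
By Proposition \ref{p:gs}, $s=s'$ and $f$ is a multiple of $g$. Since $\int kf=\int kg>0$, we get $f=g$.
\end{proof}

The last sentence of the theorem rests on the same computation.

\begin{claim}\label{c:all}
If $K1>0$ on $\Ob$, a strong solution and a singular stationary measure cannot both exist.
\end{claim}

\begin{proof}
Let $f$ be a strong solution and $\eta=g\,dx+\nu$ a stationary measure with singular part $\nu\ne0$. Set $s':=\int kf$ and $s:=\int k\,d\eta$. Since $\int_\Om K\nu\,dx=\int_{\Ob}K1\,d\nu>0$, the first equation in \eqref{split} gives $Lg\le sg$ and $Lg\not\equiv sg$. In particular $g\not\equiv0$. The second equation shows that $s$ is a value of $V$, while $V\le s'$ by Proposition \ref{p:gs} applied to $(s',f)$. So $f\,(s-L)f=(s-s')f^2\le0$. As before, $s=s'$ and $f$ is a non-zero multiple of $g$. Hence $Lg=sg$, a contradiction.
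\end{proof}

Suppose now that $K1>0$ on $\Ob$. In the first alternative, every stationary measure is regular by Claim \ref{c:all}, and equals $\bar u\,dx$ by Claim \ref{c:uniq}. In the second, $\mu$ is singular, so no stationary measure is regular by Claim \ref{c:all}. This proves Theorem \ref{thm1}.\qed

\begin{remark}
The condition $K1>0$ is needed in Claim \ref{c:all}: if $K1(x_0)=0$, then $\frac{a(x_0)}{k(x_0)}\delta_{x_0}$ is always a stationary measure.
\end{remark}

\subsection{Long time behaviour}
We prove Theorem \ref{thm2}. Write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Om)$, and set
\[
s:=\la k,\bar u\ra>0,\qquad A:=L-s,\qquad w(t):=e^{tA}u_0 .
\]
The operator $A$ is bounded and self-adjoint, and $A\bar u=0$. Proposition \ref{p:gs} with $g=\bar u$ shows that $\bar u>0$ a.e., that $\la Af,f\ra\le0$ for all $f\in L^2(\Om)$, and that $\ker A=\R\bar u$.

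\begin{claim}\label{c:lin}
There is $c>0$ such that $w(t)\to c\bar u$ in $L^2(\Om)$ as $t\to\infty$.
\end{claim}

\begin{proof}
The function $n(t):=\|w(t)\|^2$ satisfies $n'=2\la Aw,w\ra\le0$, so it has a finite limit. By self-adjointness, $\la w(t),w(t')\ra=\la e^{(t+t')A}u_0,u_0\ra=n(\frac{t+t'}2)$. Therefore
\begin{equation}\label{cauchy}
\|w(t)-w(t')\|^2=n(t)+n(t')-2n\Big(\frac{t+t'}2\Big)\longrightarrow0\qquad\text{as }t,t'\to\infty,
\end{equation}
and $w(t)$ converges in $L^2(\Om)$. The limit is fixed by every $e^{\tau A}$, so it lies in $\ker A$ and equals $c\bar u$ for some $c\in\R$. Finally, $\la w(t),\bar u\ra=\la u_0,e^{tA}\bar u\ra=\la u_0,\bar u\ra$ for all $t$, whence $c\|\bar u\|^2=\la u_0,\bar u\ra>0$.
\end{proof}

We return to the non-linear equation, which reads $u'=Au-(\la k,u\ra-s)u$. Let
\[
z(t):=\exp\int_0^t\big(\la k,u(\tau)\ra-s\big)\,d\tau .
\]
Then $(zu)'=A(zu)$ and $z(0)=1$, so $zu=w$. Consequently $z'+sz=\la k,w\ra$, and
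\begin{equation}\label{formula}
u(t)=\frac{w(t)}{z(t)},\qquad z(t)=e^{-st}+\int_0^te^{-s\tau}\la k,w(t-\tau)\ra\,d\tau .
\end{equation}
By Claim \ref{c:lin}, $\la k,w(t)\ra$ is bounded and tends to $cs$. Dominated convergence gives $z(t)\to c$. Hence $u(t)\to c\bar u/c=\bar u$ in $L^2(\Om)$, which proves Theorem \ref{thm2}.\qed

\begin{remark}
The convergence of a self-adjoint semigroup to its ground state without a spectral gap is well known, and is usually derived from the spectral theorem; see \cite{KLVW}. The elementary device \eqref{cauchy} is borrowed from von Neumann's proof of the alternating projection theorem \cite{vN}. The change of unknown $w=zu$ is the standard reduction recalled in the introduction.
\end{remark}

\begin{remark}
Formula \eqref{formula} shows that the solution in Theorem \ref{thm2} is unique, and it also constructs it. Indeed, $A+C$ preserves non-negativity for a large constant $C$, hence so does $e^{tA}$ for $t\ge0$. The function $z$ defined by \eqref{formula} is therefore positive, and $w/z$ solves \eqref{eq}--\eqref{ic}. It belongs to $C^1([0,\infty);L^\infty(\Om))$ if $u_0$ is bounded.
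\end{remark}

\begin{remark}
The proof of Theorem \ref{thm2} uses neither Proposition \ref{p:mu} nor any continuity, and it applies \eqref{id} only to functions in $L^2(\Om)$. It therefore remains valid for $a\in L^\infty(\Om)$ and any measurable symmetric irreducible kernel $m\ge0$ with $\sup_x\int_\Om m(x,y)\,dy<\infty$, since $K$ is then bounded on $L^2(\Om)$ by the Cauchy--Schwarz inequality.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGK} M. Alfaro, P. Gabriel and O. Kavian, \emph{Confining integro-differential equations originating from evolutionary biology: ground states and long time dynamics}, arXiv:2110.07214.

\bibitem{BCL} O. Bonnefon, J. Coville and G. Legendre, \emph{Concentration phenomenon in some non-local equation}, Discrete Contin. Dyn. Syst. Ser. B \textbf{22} (2017), 763--781; arXiv:1510.01971, whose numbering we follow.

\bibitem{Bur} R. B\"urger, \emph{Perturbations of positive semigroups and applications to population genetics}, Math. Z. \textbf{197} (1988), 259--272.

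\bibitem{BB} R. B\"urger and I. M. Bomze, \emph{Stationary distributions under mutation-selection balance: structure and properties}, Adv. in Appl. Probab. \textbf{28} (1996), 227--251.

\bibitem{CCDR} \`A. Calsina, S. Cuadrado, L. Desvillettes and G. Raoul, \emph{Asymptotic profile in selection-mutation equations: Gauss versus Cauchy distributions}, arXiv:1511.04961.

\bibitem{CG} B. Cloez and P. Gabriel, \emph{Fast, slow convergence, and concentration in the house of cards replicator-mutator model}, arXiv:2203.07924.

\bibitem{Cov10} J. Coville, \emph{On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators}, J. Differential Equations \textbf{249} (2010), 2921--2953.

\bibitem{Cov13} J. Coville, \emph{Singular measure as principal eigenfunction of some nonlocal operators}, Appl. Math. Lett. \textbf{26} (2013), 831--835; arXiv:1302.0949.

\bibitem{CovG} J. Coville and L. Girardin, \emph{An abstract framework for a class of nonlocal structured population models: existence, uniqueness and stability of steady states}, arXiv:2512.13232.

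\bibitem{FLW} R. L. Frank, D. Lenz and D. Wingert, \emph{Intrinsic metrics for non-local symmetric Dirichlet forms and applications to spectral theory}, arXiv:1012.5050.

\bibitem{Gri} Q. Griette, \emph{Singular measure traveling waves in an epidemiological model with continuous phenotypes}, arXiv:1710.02240.

\bibitem{KLVW} M. Keller, D. Lenz, H. Vogt and R. Wojciechowski, \emph{Note on basic features of large time behaviour of heat kernels}, arXiv:1101.0373.

\bibitem{KR} M. G. Krein and M. A. Rutman, \emph{Linear operators leaving invariant a cone in a Banach space}, Uspekhi Mat. Nauk \textbf{3} (1948), no. 1, 3--95.

\bibitem{vN} J. von Neumann, \emph{Functional Operators, Vol. II: The Geometry of Orthogonal Spaces}, Ann. of Math. Studies 22, Princeton University Press, 1950.

\end{thebibliography}

\end{document}
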